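\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\zz}{\mathbb{Z}}
\newcommand{\qq}{\mathbb{Q}}
\newcommand{\ff}{\mathbb{F}}
\newcommand{\aaa}{\mathbb{A}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\gm}{\mathbb{G}_m}
\newcommand{\laz}{\mathbb{L}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\sh}{\mathcal{SH}}
\newcommand{\cx}{\mathcal{X}}
\newcommand{\cy}{\mathcal{Y}}
\newcommand{\cp}{\mathcal{P}}
\newcommand{\row}{\rightarrow}
\newcommand{\Si}{\Sigma^{\infty}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Cone}{\operatorname{Cone}}
\newcommand{\Sing}{\operatorname{Sing}}
\newcommand{\Tot}{\operatorname{Tot}}
\newcommand{\cd}{\operatorname{cd}}
\newcommand{\chr}{\operatorname{char}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
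\newtheorem{rem}[prop]{Remark}

\begin{document}

\title{On the size of torsion spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that, over every field, there is a compact torsion motivic spectrum of $p$-level $n$ which is a stable direct summand of a smooth variety of dimension $O(p^{n-1})$. This is optimal up to an absolute constant factor. Vishik's construction has dimension at least $p^{2n}$ and excludes characteristic $p$. In characteristic $p$, our variety is an explicit family of unipotent groups. Its dimension exceeds the lower bound $\frac{p^n-1}{p-1}$ by at most $n$, and attains it over sufficiently imperfect fields.
\end{abstract}

\section{Introduction}

Finite $p$-local spectra are sorted by their {\it type}, the number of the first Morava K-theory which does not vanish on them. Mitchell \cite{Mit} showed that every type occurs. The corresponding invariant of a compact object of the Morel-Voevodsky category $\sh(F)_{(p)}$ is the {\it $p$-level}. Objects of a prescribed level are needed to separate points of the Balmer spectrum - see \cite{DV}. Over the complex numbers, such objects were found by Joachimi \cite{Joach}. Vishik \cite[Theorem 3.1]{TS} obtained them over any field of characteristic different from $p$, and in a geometric form. His {\it torsion space} of level $n$ is a direct summand of the suspension spectrum of a smooth variety, a quotient of a general linear group. This variety has dimension $p^{2n}$ for odd $p$, and $4^{n+1}$ for $p=2$.

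In this article we remove the restriction on the characteristic and find the correct order of magnitude of the dimension. Let $\delta_F(p,n)$ be the least dimension of a smooth $F$-variety whose suspension spectrum has a $p$-torsion direct summand of $p$-level $n$. We ask that the summand have non-zero mod $p$ motivic cohomology over some extension of $F$. This is automatic if $\chr(F)\neq p$ - see Remark \ref{auto}. Put
$$
w=1+p+\ldots+p^{n-1}.
$$
Our main result, Theorem \ref{main}, says that
$$
\begin{array}{ll}
w\leq\delta_F(p,n)\leq w+\max(n-r,0), & \text{if }\chr(F)=p\text{ and }[F:F^p]=p^r,\\[2pt]
w\leq\delta_F(p,n)\leq 16w+70\cdot 2^n, & \text{if }\chr(F)\neq p.
\end{array}
$$
So $\delta_F(p,n)/p^{n-1}$ lies between two positive absolute constants, for all $F$, $p$ and $n$. In characteristic $p$, we get the exact asymptotics in $n$ over every field, and the exact value $w$ if $r\geq n$. On the way, we show that the level of any compact torsion object is determined by the action of the $v_m$ on its $MGL$-motive - Theorem \ref{nilp}. For Mitchell's spaces, this is \cite[Theorem 3.2]{TS}.

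The two cases need different constructions. In characteristic $p$, we take the smash product of $n$ twisted forms of affine spaces. It vanishes wherever a certain form of degree $p$ in $p^n$ variables is isotropic, and this forces $v_0,\ldots,v_{n-1}$ to act by zero. In other characteristics, we start from a Smith-Toda complex modulo $\tau$ and realise it inside a smooth variety. The main work there is to keep the dimension linear in $w$.

The number $w$ appears in \cite{TM} as a lower bound for torsion Chow motives in characteristic zero. Our lower bound covers open varieties and all characteristics, and its proof is different. The unipotent groups we use are higher-dimensional versions of those of Russell \cite{Rus}, built from quasi-Pfister $p$-forms \cite{Hof}. The way we use them is modelled on Voevodsky's acyclicity theorem for reduced \v{C}ech simplicial schemes \cite{Vo2}. Smith-Toda complexes need not exist in topology \cite{Nave}, but their existence modulo $\tau$ over $\mathbb{C}$ is a known consequence of the work of Gheorghe-Wang-Xu \cite{GWX}. Deformation spaces were used as models of suspensions by Asok-Dubouloz-{\O}stv{\ae}r \cite{ADO}. To handle cobordism in characteristic $p$, we borrow a device of Frankland-Spitzweck \cite{FS}; the recent foundational work \cite{BH2} is not needed.

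We do not determine the exact value of $\delta_F(p,n)$ in the remaining cases, and the constants $16$ and $70$ are not claimed to be sharp. For $\chr(F)\neq p$, our bound is smaller than Vishik's whenever $n\geq 5$, or $p\geq 5$ and $n\geq 2$, but not for all small $n$. See also Remark \ref{price}.

\medskip

\noindent
{\bf Notation:} The sphere $S^{a,b}$ has {\it weight} $b$, {\it coweight} $a-b$ and {\it Chow degree} $a-2b$. A {\it shift} of $Y$ is an object $\Sigma^{a,b}Y$. We write $H$ for the mod $p$ motivic cohomology spectrum. Both $MGL$ and the Lazard ring $\laz$ are localised at $p$. Let $v_m\in\laz$ be the coefficient of $t^{p^m}$ in the $p$-series $[p](t)$, and let $I(m)=(v_0,\ldots,v_{m-1})$. Choose homogeneous polynomial generators $u_i$, $i\geq 1$, of $\laz$ with $u_{p^m-1}=v_m$, and put $u_0=v_0=p$. For $m\geq 1$,
$$
K(m)=MGL/(u_i\,|\,u_i\neq v_m)[v_m^{-1}].
$$
An object is {\it $p$-torsion} if a power of $p$ kills its identity map. A compact $p$-torsion object $Y$ has {\it $p$-level} $n\geq 1$ if $K(m)\wedge Y$ is zero for $1\leq m<n$ and non-zero for $m\geq n$. Colimits of presheaves and of spectra are homotopy colimits.

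We will use two general facts.
\begin{itemize}
\item[(P)] Let $S$ be noetherian of finite dimension. An object of $\sh(S)$ is zero if its restrictions to all points of $S$ are zero - \cite[Proposition B.3]{BHo}.
\item[(U)] The pull-back along a universal homeomorphism of schemes over a field is an equivalence on $\sh$, after inverting the exponential characteristic - \cite[Theorem 2.1.1]{EK}.
\end{itemize}

\section{The constructions}

In both cases, we will produce a $p$-torsion direct summand $X_{p,n}$ of the suspension spectrum of a smooth variety, such that $v_0,\ldots,v_{n-1}$ are nilpotent on $MGL\wedge X_{p,n}$. That its level is exactly $n$ will be checked in Section \ref{results}.

\subsection{The case of characteristic $p$}

Let $\chr(F)=p$, and let $0\leq r\leq n$ be such that $[F:F^p]\geq p^r$. Choose $p$-independent elements $x_1,\ldots,x_r\in F$, and let $x_{r+1},\ldots,x_n$ be variables. Put $B=\Spec F[x_{r+1},\ldots,x_n]$, with the projection $\pi:B\row\Spec(F)$. Then $x_1,\ldots,x_n$ are $p$-independent in the function field $F(B)$.

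For $0\leq j\leq n$, consider the following form of degree $p$ in $p^j$ variables over $B$:
$$
\phi_j(z)=\sum_{0\leq i_1,\ldots,i_j<p}x_1^{i_1}\cdots x_j^{i_j}\cdot z_{i_1,\ldots,i_j}^p .
$$
In particular, $\phi_0(z)=z^p$. These forms are additive. If $\Spec(K)\row B$ is a field-valued point, then the values of $\phi_j$ over $K$ form the field $K^p(x_1,\ldots,x_j)$. The form $\phi_j$ is anisotropic over $K$ exactly when this field has degree $p^j$ over $K^p$.

For $1\leq j\leq n$, define
$$
W_j=\{(z,y)\in\aaa_B^{p^{j-1}+1}\ |\ y=\phi_{j-1}(z)+x_j\,y^p\}.
$$
This is a commutative group scheme over $B$. It is \'etale over the affine space with coordinates $z$, and so is smooth of relative dimension $p^{j-1}$. Hence, $G=W_1\times_B\ldots\times_BW_n$ is a smooth affine $F$-variety of dimension $w+n-r$. We point each $W_j$ by the zero section and put
$$
M=\Si W_1\wedge\ldots\wedge\Si W_n\in\sh(B),\qquad X_{p,n}:=\pi_{\#}M\in\sh(F).
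$$
In $\sh(B)$, we have
\begin{equation}
\label{split}
\Si G_+=\bigoplus_{J\subset\{1,\ldots,n\}}\ \bigwedge_{j\in J}\Si W_j .
\end{equation}
So $X_{p,n}$ is a direct summand of the suspension spectrum of the $F$-variety $G$.

\begin{lem}
\label{vanish}
If $\phi_n$ is isotropic over a field-valued point $\Spec(K)\row B$, then $M_K=0$.
\end{lem}

\begin{proof}
Let $j\geq 1$ be the least index for which $\phi_j$ is isotropic over $K$. Then $x_j\in K^p(x_1,\ldots,x_{j-1})$, so $x_j=\phi_{j-1}(c)$ for some vector $c$ over $K$. In the coordinates $z'=z+yc$ and $y$, the equation of $(W_j)_K$ reads $y=\phi_{j-1}(z')$. Thus, $(W_j)_K$ is an affine space, and one factor of $M_K$ is zero.
\end{proof}

\begin{prop}
\label{charp}
The object $X_{p,n}$ is $p$-torsion, the elements $v_0,\ldots,v_{n-1}$ act by zero on $MGL\wedge X_{p,n}$, and $H^{2w,w}(X_{p,n})\neq 0$.
\end{prop}

\begin{proof}
The form $\phi_n$ is isotropic over every perfect field. By Lemma \ref{vanish}, (U) and (P), we get $M[1/p]=0$. Since $M$ is compact, it is $p$-torsion.

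Let $P=\pp_B^{p^n-1}$, and let $R\subset P$ be the hypersurface $\phi_n=0$. The form $\phi_n$ is isotropic over every point of $R$. So the pull-back of $M$ to $R$ is zero, by Lemma \ref{vanish} and (P). The localisation triangle for $R\subset P$ then shows that
$$
\Si(P\setminus R)_+\wedge M\row\Si P_+\wedge M
$$
is an isomorphism in $\sh(B)$. The line bundle $O(p)$ is trivial on $P\setminus R$. Hence, its first Chern class $\Si P_+\row\Sigma^{2,1}MGL$ becomes zero after smashing with $M$.

This class is $[p](t)$, where $t=c_1(O(1))$. By the projective bundle theorem, its $MGL$-linear extension is the map
$$
\bigoplus_{i=0}^{p^n-1}\Sigma^{2i,i}MGL\row\Sigma^{2,1}MGL
$$
whose $i$-th component is the coefficient of $t^i$ in $[p](t)$. So all these coefficients act by zero on $MGL\wedge M$, and therefore on $MGL\wedge X_{p,n}$. They include $v_0,\ldots,v_{n-1}$.

It remains to find a non-zero cohomology class. Let $E=F(B)$, and compactify the generic fiber $G_E$ by the product of the projective closures of the $(W_j)_E$. The points at infinity of $(W_j)_E$ satisfy $\phi_{j-1}(z)+x_jy^p=0$. So $\phi_n$ is isotropic over the residue field of every closed point of the boundary. Separable extensions preserve $p$-independence. Hence, such a residue field is inseparable over $E$, and its degree is divisible by $p$.

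Consequently, the degree mod $p$ is well defined on $CH_0(G_E)=CH^w(G_E)$. The class of the zero section in $CH^w(G)/p=H^{2w,w}(G)$ restricts to a class of degree one on $G_E$. For $J\neq\{1,\ldots,n\}$, its $J$-th component in (\ref{split}) restricts to zero, because $\prod_{j\in J}(W_j)_E$ has dimension less than $w$. So the remaining component, which belongs to $H^{2w,w}(X_{p,n})$, is non-zero.
\end{proof}

\subsection{The case of characteristic different from $p$}

Let $\chr(F)\neq p$. Let $k$ be the algebraic closure of the prime subfield of $F$, and $\ell$ be its exponential characteristic. We work over $k$ and return to $F$ at the end.

\begin{prop}
\label{toda}
In $\sh(k)_{(p)}$, there are objects
$$
Y_1=\Cone(\Sigma^{0,-1}\one/p\row\one/p),\qquad
Y_{j+1}=\Cone(\Sigma^{2p^j-2,p^j-1}Y_j\row Y_j),\quad j\geq 1,
$$
such that $MGL_{*,*'}(Y_j)=\laz/I(j)$, generated by the bottom cell. The same equality holds over any algebraically closed extension of $k$.
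\end{prop}

\begin{proof}
The $MGL$-nilpotent completion of a connective spectrum is its $\eta$-completion \cite{Man}. Compact $p$-torsion objects over $k$ are $\eta$-complete. For odd $p$, this is because $\eta$ acts by zero on them; for $p=2$, it follows from \cite[Theorem 5.1]{BH1}. So such an object $Y$ is the limit of its Adams-Novikov tower. The successive obstructions to lifting a map $P\row MGL\wedge Y$ to $Y$ lie in the groups
\begin{equation}
\label{obstr}
[\Sigma^{s-1,0}P,\ MGL\wedge\overline{MGL}^{\wedge s}\wedge Y],\qquad s\geq 1,
\end{equation}
where $\overline{MGL}=\Cone(\one\row MGL)$. Note that $MGL\wedge\overline{MGL}^{\wedge s}$ is a sum of shifts $\Sigma^{2i,i}MGL$ with $i\geq s$.

We have $H^{*,*'}(k)=\ff_p[\tau]$, with $\tau\in H^{0,1}$. The Hopkins-Morel-Hoyois spectral sequence \cite{Hoy}
$$
\laz\otimes H\zz_{*,*'}(Y)\Rightarrow MGL_{*,*'}(Y)
$$
gives $MGL_{a,b}(\one/p)=0$ for $a<0$, and $MGL_{0,-1}(\one/p)=\ff_p\cdot\tau$. The element $\tau$ extends to a map $P=\Sigma^{0,-1}\one/p\row MGL\wedge\one/p$. For this map, all the groups (\ref{obstr}) vanish, because $s<2s$. This defines $Y_1$. We get $H\zz_{*,*'}(Y_1)=\ff_p$, and so $MGL_{*,*'}(Y_1)=\laz/p$.

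Suppose that $Y_1,\ldots,Y_j$ are constructed, and let $e=p^j-1$. Let $A$ be a sum of shifts $\Sigma^{2c,c}MGL\wedge Y_j$. Its homotopy groups are concentrated in Chow degree zero. All cells of $Y_i$, $i\leq j$, except the bottom one, have positive Chow degree. So maps $\Sigma^{2c,c}Y_i\row A$ are determined by their restrictions to the bottom cell, and there are no non-zero maps $\Sigma^{a,b}Y_i\row A$ for $a>2b$.

Now extend $v_j:S^{2e,e}\row MGL\wedge Y_j$ successively to the $(2e,e)$-shifts of $\one/p$, $Y_1,\ldots,Y_j$. The first obstruction is $pv_j$. The second one lies in a zero group, by Chow degree. The remaining ones restrict on the bottom cell to $v_iv_j$, for $i<j$. All of them vanish in $\laz/I(j)$, and we get a map $P=\Sigma^{2e,e}Y_j\row MGL\wedge Y_j$.

For this map, the groups (\ref{obstr}) are zero for $s\geq 2$. For $s=1$, the obstruction vanishes on the bottom cell, because $v_j$ is invariant modulo $I(j)$. So it is zero. Thus, we get a self-map of $Y_j$ inducing multiplication by $v_j$, and its cone is $Y_{j+1}$. The last statement holds because the spectral sequence for $\one/p$ does not change under an algebraically closed extension.
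\end{proof}

\begin{prop}
\label{real}
Some shift of $Y_n$ is a direct summand, in $\sh(k)_{(p)}$, of the suspension spectrum of a smooth $k$-variety of dimension at most $16w+70\cdot 2^n$.
\end{prop}

The proof has four steps. We glue a space containing $Y_n$ from affine quadrics, and replace it by a strictly commutative cube of small varieties. We then turn the cube into a single smooth variety of uncontrolled dimension, whose homotopy type is carried by a small singular subvariety. Finally, we discard the excess dimensions.

Below, presheaves are presheaves of spaces on smooth affine $k$-varieties, and $\Sing$ is the singular construction formed with the algebraic simplices $\Delta^j$. Let $Q_m=\{\alpha_1\beta_1+\ldots+\alpha_m\beta_m=1\}$ be the split affine quadric of dimension $2m-1$. It is equivalent to $S^{2m-1,m}$. We need two facts about it, for $m\geq 3$.
\begin{itemize}
\item[(A)] On smooth affine varieties, $\Sing(Q_m)$ coincides with the motivic localisation of $Q_m$ - Asok-Hoyois-Wendt \cite[Theorem 4.2.1]{AHW}.
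\item[(F)] After inverting $\ell$, the map $Q_m\row\Omega^{\infty}\Si Q_m$ induces isomorphisms of homotopy sheaves in degrees $\leq 2m-4$. This is a case of the $\pp^1$-Freudenthal theorem of Asok-Bachmann-Hopkins \cite[Theorem 1 and Remark 2]{ABH}.
\end{itemize}
Put $h=5\cdot 2^{n-1}$.

\begin{lem}
\label{step1}
Some shift of $Y_n$ is a $p$-local direct summand of $\Si\cy$, for a pointed presheaf $\cy$ of the following kind. It is the colimit, over a finite poset of dimension $\leq h-1$, of presheaves $\Sing(U)$, where the $U$ are smooth affine of dimension $\leq 4w+5+3h$.
\end{lem}

\begin{proof}
Let $S_0,\ldots,S_{N-1}$, with $N=2^{n+1}$, be the cells of $Y_n$ in the order of attachment. The bidegree of $S_i$ is a sum over the non-zero binary digits of $i$. The digit number $0$ contributes $(1,0)$, the digit number $1$ contributes $(1,-1)$, and the digit number $j\geq 2$ contributes $(2p^{j-1}-1,p^{j-1}-1)$. So the top cell has coweight $w+2$, and the other cells have coweights between $0$ and $w+1$.

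Let $Y^{(i)}$ be the quotient of $Y_n$ by the cells $S_0,\ldots,S_{i-1}$. Then
$$
Y^{(i)}[1]=\Cone(Y^{(i+1)}\row S_i[1]).
$$
Let $d_i$ be the Chow degree of $S_i[1]$ minus that of $S_{i+1}$. Suppose that the lowest non-zero digit of $i+1$ has number $j$; this happens for $N/2^{j+1}$ values of $i$. Then $d_i$ equals $0$, $-1$ and $j+2$, for $j=0$, $j=1$ and $j\geq 2$, respectively. Thus, $d_i=-1$ for $N/4$ values of $i$, and the sum of the positive $d_i$ is at most
$$
N\cdot\sum_{j\geq 2}\frac{j+2}{2^{j+1}}=\frac{5N}{4}=h .
$$

We write $\cd(\cy)\leq\kappa$ if the Nisnevich cohomology of $\cy$ with coefficients in any strictly $\aaa^1$-invariant sheaf vanishes in degrees $>\kappa$. We have $\cd(Q_m)\leq m-1$, and the product with $\gm$ preserves such bounds \cite{Mor}. By descending induction on $i$, we construct pointed presheaves $\cy_i$ such that:
\begin{itemize}
\item[(a)] $\Si\cy_i$ has, $p$-locally, a direct summand which is a shift of $Y^{(i)}$, and the cell $S_i$ has Chow degree $-1$ in this shift;
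\item[(b)] the coweight $\kappa$ of the top cell in this shift satisfies $\kappa\geq 2w+4$ and $\cd(\cy_i)\leq\kappa$.
\end{itemize}
We start with $\cy_{N-1}=\Sing(Q_{2w+5})$.

Given $\cy_{i+1}$, let $\cy'$ be its simplicial suspension if $d_i=-1$, and let $\cy'=\cy_{i+1}\times\gm^{d_i}$ otherwise. Then $\Si\cy'$ has a summand which is a shift of $Y^{(i+1)}$ and satisfies (b). The corresponding shift of $S_i[1]$ has Chow degree $-1$. So it is $\Si Q_m$ for some $m$, and comparing coweights gives $\kappa-w\leq m\leq\kappa+1$. In particular, $\kappa\leq 2m-4$.

Let $f:\Si\cy'\row\Si Q_m$ be the projection to our summand followed by the attaching map. After multiplying by an integer prime to $p$, we may assume that $f$ is defined integrally. Let $Q_m[1/\ell]$ be the telescope of the degree $\ell$ self-map of the simplicial suspension $Q_m\simeq S^1\wedge S^{2m-2,m}$. By Morel's simplicial Freudenthal theorem \cite{Mor}, this self-map acts by $\ell$ on the homotopy sheaves in degrees $\leq 2m-4$. So, by (F), the map
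$$
Q_m[1/\ell]\row\Omega^{\infty}(\Si Q_m[1/\ell])
$$
of simply connected motivic spaces is an isomorphism on these sheaves. The obstructions to lifting $f$ along it lie in the cohomology of $\cy'$ in degrees $\geq 2m-3>\kappa$, and so vanish. Since $\cy'$ is compact, the lift factors through a finite stage of the telescope. By (A), we get a map of presheaves $\cy'\row\Sing(Q_m)$ which $p$-locally induces a unit multiple of $f$. Define $\cy_i$ as the push-out of $pt\leftarrow\cy'\row\Sing(Q_m)$. It satisfies (a) and (b), with $\kappa$ increased by one.

Put $\cy=\cy_0$. We took $N/4$ suspensions and $N-1$ cones, that is, $h-1$ push-outs. Each of them increases $\kappa$ by one, and adds to the indexing poset two incomparable elements above all the previous ones. The product with $\gm=\Sing(\gm)$ does not change the poset. So the poset has dimension $h-1$. The varieties $U$ are of the form $\gm^j$ or $Q_m\times\gm^j$, with $j\leq h$ and $m\leq 2w+3+h$.
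\end{proof}

A {\it $c$-cube} is a contravariant functor on the poset of subsets of a $c$-element set. For a cube $\cx$ of smooth varieties, let $\Tot(\cx)$ be the total cofiber of the cube $\Si\cx_+$.

\begin{lem}
\label{step2}
There is an $h$-cube $\cx$ of smooth affine varieties of dimension $\leq 4w+4+4h$, such that $\Si\cy[1]$ is a direct summand of $\Tot(\cx)$.
\end{lem}

\begin{proof}
Let $s=h-1$. Let $\mathcal{C}$ be the full subcategory on the varieties $U\times\Delta^j$, where $U$ occurs in Lemma \ref{step1} and $j\leq s$. Resolve the restriction of $\cy$ to $\mathcal{C}$ by representable presheaves, as in \cite{Dug}. We get a simplicial presheaf $Z_{\bullet}$ whose terms are coproducts of objects of $\mathcal{C}$, and a map $|Z_{\bullet}|\row\cy$ which is an equivalence on $\mathcal{C}$.

Let $Z$ be the colimit of the $s$-truncation of $Z_{\bullet}$. The map $Z\row|Z_{\bullet}|$ is sectionwise $s$-connected. So $Z(U\times\Delta^j)\row\cy(U\times\Delta^j)$ is $s$-connected for $j\leq s$. Passing to realisations, and using that $\cy$ is $\aaa^1$-invariant, we see that $\Sing(Z)(U)\row\cy(U)$ is $s$-connected for all our $U$. The space of sections of $\Sing(Z)\row\cy$ is therefore a limit of $(s-1)$-connected spaces over a poset of dimension $\leq s$. It is non-empty, and so $\cy$ is a retract of $\Sing(Z)$.

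By cofinality \cite[Lemma 1.2.4.17]{HA}, $Z$ is the colimit of the punctured cube $I\mapsto Z_{|I|-1}$, for $\emptyset\neq I\subset\{0,\ldots,s\}$. This punctured cube is the filtered union of its subdiagrams having finitely many components. As $\cy$ is compact, it is already a retract of $\Sing$ of the colimit of one such subdiagram. Replace the coproducts in this subdiagram by disjoint unions of varieties, and add the vertex $\Spec(k)$ at $I=\emptyset$. For the resulting cube $\cx$, the object $\Cone(\Si\cy_+\row\one)=\Si\cy[1]$ is a retract of $\Tot(\cx)$.
\end{proof}

For a closed embedding $X_0\subset X_1$ of smooth varieties, let $t:D(X_1,X_0)\row\aaa^1$ be the deformation to the normal cone. It is smooth, affine over $X_1$, and functorial in the pair. Over $\gm$ it is $X_1\times\gm$, and its fiber over $0$ is the normal bundle $\mathcal{N}$. Consider the square
\begin{equation}
\label{def-sq}
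\begin{array}{ccc}
X_0\times\gm & \longrightarrow & X_0\times\aaa^1\\
\downarrow & & \downarrow\\
X_1\times\gm & \longrightarrow & D(X_1,X_0).
\end{array}
\end{equation}
By homotopy purity \cite{MV}, the map of its horizontal cofibers is the equivalence $\Sigma^{2,1}X_{0+}\row\Sigma^{2,1}\mathcal{N}_+$. So the square is stably cocartesian. This gives a decomposition, functorial in the pair:
\begin{equation}
\label{def-split}
\Si D(X_1,X_0)_+=\Si X_{1+}\oplus\Sigma^{1,1}\Si(X_1/X_0).
\end{equation}
For a possibly singular variety $Z$, let $\Si Z_+$ denote the suspension spectrum of the presheaf which it represents.

\begin{lem}
\label{step3}
Let $\cx$ be a $c$-cube of smooth affine varieties of dimension $\leq e$. Then there are a smooth affine variety $X$ and a closed subvariety $Z\subset X$ of dimension $\leq e+2c$, such that $\Sigma^{c,c}\Tot(\cx)$ is a direct summand of $\Si X_+$, and the map $\Si Z_+\row\Si X_+$ has a section.
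\end{lem}

\begin{proof}
Say that a cube $\cx$ of smooth affine varieties is {\it supported in dimension $e$} if there is a map of cubes of presheaves $\cp\row\cx$ which, at each vertex, is a stable equivalence and factors through a closed subvariety of dimension $\leq e$. Our cube has this property, with $\cp=\cx$. Given any such $c$-cube, we will construct a $(c-1)$-cube $\mathcal{D}$ supported in dimension $e+2$, with $\Sigma^{1,1}\Tot(\cx)$ a direct summand of $\Tot(\mathcal{D})$. Repeating this $c$ times proves the lemma.

View $\cx$ as a morphism $f:\cx_0\row\cx_1$ of $(c-1)$-cubes, and similarly for $\cp$. Choose finite-dimensional generating subspaces in the coordinate rings of the vertices of $\cx_0$, compatible with pull-backs. Their duals form a cube $\mathcal{V}$ of affine spaces and linear maps, with a closed embedding $\iota:\cx_0\row\mathcal{V}$. Embed $\cx_0$ into $\cx_1\times\mathcal{V}$ by $(f,\iota)$, and put $\mathcal{D}=D(\cx_1\times\mathcal{V},\cx_0)$. The statement on total cofibers follows from (\ref{def-split}).

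Let $t,\sigma$ be coordinates on $\aaa^2$. There are morphisms of cubes $\cx_0\times\aaa^2\row\mathcal{D}$ and $\cx_1\times\gm\row\mathcal{D}$, given for $t\neq 0$ by
$$
(x,t,\sigma)\mapsto\big(f(x),(1-t\sigma)\iota(x),t\big),\qquad (y,t)\mapsto(y,0,t).
$$
The first one extends over $t=0$, because the ideal of $\cx_0$ pulls back into $(t)$. The two morphisms agree on $\cx_0\times C$, where $C=\{t\sigma=1\}\cong\gm$. So we get a commutative square with the corners $\cx_0\times C$, $\cx_0\times\aaa^2$, $\cx_1\times\gm$ and $\mathcal{D}$.

Both this square and (\ref{def-sq}) map by $\aaa^1$-equivalences to the square with the corners $\cx_0\times\{t\neq 0\}$, $\cx_0\times\aaa^2$, $\cx_1\times\mathcal{V}\times\gm$ and $\mathcal{D}$. Hence, our square is stably cocartesian, and
$$
(\cp_0\times\aaa^2)\cup_{\cp_0\times C}(\cp_1\times\gm)\row\mathcal{D}
$$
is a stable equivalence at each vertex. It factors through the closure of the images of two varieties, of dimensions $\leq e+2$ and $\leq e+1$.
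\end{proof}

\begin{lem}
\label{step4}
Let $X$ be smooth affine, and let $Z\subset X$ be a closed subvariety of dimension $\leq e$, such that $\Si Z_+\row\Si X_+$ has a section. Then, after inverting $\ell$, some shift of $\Si X_+$ is a direct summand of the suspension spectrum of a smooth variety of dimension $\leq 4e+2$.
\end{lem}

\begin{proof}
For a variety $T$ with the structure map $q$, put $M(T)=q_!q^!\one$. This functor extends $\Si(-)_+$ from smooth varieties and satisfies cdh-descent \cite{CD}. By (U), after inverting $\ell$ it sends finite universal homeomorphisms to isomorphisms.

Let $d=2e+1$. A generic linear projection $Z\row\aaa^d$ is finite and injective. So it is a universal homeomorphism onto a closed subvariety $Z'\subset\aaa^d$.

Suppose that $\ell>1$. Then $X$ is defined over a finite field, and so has a $k$-linear Frobenius endomorphism $\varphi$. Every function on $Z$ has an $\ell^j$-th power in $O(Z')$, for some $j$. Hence, for large $j$, the restriction of $\varphi^j$ to $Z$ factors through $Z'$. Since $X$ is smooth, the resulting map $Z'\row X$ extends to an \'etale neighbourhood $X'$ of $Z'$ in $\aaa^d$ - \cite[Tag 07M7]{Stacks}. As $\varphi$ is invertible on $\Si X_+[1/\ell]$, the composition
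$$
\Si Z_+\row\Si X'_+\row\Si X_+
$$
has a section after inverting $\ell$. So $X'$ is the required variety.

Suppose now that $\ell=1$. The map $\Si Z_+\row\Si X_+$ factors through $M(Z)\cong M(Z')$, so $\Si X_+$ is a direct summand of $M(Z')$. Let $Z''$ be the union of $Z'$ and a point outside it. Then $\Cone(M(Z'')\row M(\aaa^d))=M(Z')[1]$.

By Hironaka's theorem, there is a projective morphism $\widetilde{A}\row\aaa^d$ from a smooth variety, which is an isomorphism outside $Z''$, such that the reduced preimage $E$ of $Z''$ is a divisor with simple normal crossings. Blow up further the strata of $E$, in the order of increasing dimension. Components coming from strata of the same dimension are then disjoint. So we may assume that $E=E_1\cup\ldots\cup E_d$, where the $E_i$ are smooth transversal divisors, possibly disconnected or empty. By cdh-descent, $M(Z')[1]$ is the total cofiber of the $d$-cube $I\mapsto E_I=\bigcap_{i\in I}E_i$, where $E_{\emptyset}=\widetilde{A}$.

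By transversality, the $(d-1)$-cube $I\mapsto D(E_I,E_{I\cup\{d\}})$ is again the cube of intersections of smooth transversal divisors, now in $D(\widetilde{A},E_d)$. We repeat this $d$ times. By (\ref{def-split}), we get a smooth variety of dimension $2d=4e+2$ whose suspension spectrum contains $\Sigma^{d+1,d}M(Z')$ as a direct summand.
\end{proof}

\begin{proof}[Proof of Proposition \ref{real}]
Apply the four lemmas in turn. Lemma \ref{step3} gives a subvariety of dimension at most $4w+4+6h$. Lemma \ref{step4} then gives a smooth variety of dimension at most
$$
16w+24h+18=16w+60\cdot 2^n+18\leq 16w+70\cdot 2^n .\qedhere
$$
\end{proof}

We now return to $F$. For $m<n$, the spectrum $MGL\wedge Y_n[v_m^{-1}]$ is cellular and has trivial homotopy groups. So it is zero, and $v_m$ is nilpotent on the compact module $MGL\wedge Y_n$.

By continuity of $\sh$, the variety of Proposition \ref{real} and its summand are defined over a finite extension $k'$ of the prime field. Enlarging $k'$, we may assume that this summand $Y$ is $p$-torsion, and that $v_0,\ldots,v_{n-1}$ are nilpotent on $MGL\wedge Y$, already over $k'$. Let $F'\subset\overline{F}$ be the compositum of $F$ and $k'$. The map $\pi:\Spec(F')\row\Spec(F)$ is finite \'etale, and we define
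$$
X_{p,n}:=\pi_{\#}(Y_{F'}).
$$
This is a $p$-torsion direct summand of the suspension spectrum of a smooth $F$-variety of the same dimension. By the projection formula, $v_0,\ldots,v_{n-1}$ are nilpotent on $MGL\wedge X_{p,n}$. Over $\overline{F}$, the object $X_{p,n}$ contains a shift of $Y_n$ as a direct summand.

\begin{rem}
\label{price}
The objects of this subsection are built from the cone of $\tau$, so their \'etale realisation is zero. They are also induced from a finite extension of $F$. Thus, they do not replace Mitchell's spaces in separating the topological points of the Balmer spectrum, and we do not claim for them the isotropic refinement proved in \cite{TS}.
\end{rem}

\section{The results}
\label{results}

The following statement strengthens \cite[Theorem 3.1]{TS}.

\begin{thm}
\label{main}
Let $F$ be any field, $p$ be a prime, $n\geq 1$ and $w=\frac{p^n-1}{p-1}$. Then $\sh(F)_{(p)}$ contains a compact $p$-torsion object $X_{p,n}$ of $p$-level exactly $n$, which is a direct summand of the suspension spectrum of a smooth variety of dimension
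\begin{itemize}
\item[$(1)$] $w+\max(n-r,0)$, if $\chr(F)=p$ and $[F:F^p]=p^r$, where $0\leq r\leq\infty$;
\item[$(2)$] at most $16w+70\cdot 2^n$, if $\chr(F)\neq p$.
\end{itemize}
These numbers bound $\delta_F(p,n)$ from above, and always $\delta_F(p,n)\geq w$. In particular, $w\leq\delta_F(p,n)\leq 156\,w$ for all $F$, $p$ and $n$. If $\chr(F)=p$ and $[F:F^p]\geq p^n$, then $\delta_F(p,n)=w$.
\end{thm}

What remains to be proved is that the level of $X_{p,n}$ is not larger than $n$, and the lower bound. Both rest on the next result. It is the motivic form of the theorem of Johnson-Wilson \cite{JW} that $K(m)$ and $v_m^{-1}BP/I(m)$ have the same acyclic objects.

\begin{thm}
\label{nilp}
Let $F$ be any field and $Y$ be a compact object of $\sh(F)_{(p)}$.
\begin{itemize}
\item[$(1)$] For $m\geq 1$, we have $K(m)\wedge Y=0$ if and only if $v_m$ is nilpotent on $MGL/(v_0,\ldots,v_{m-1})\wedge Y$.
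\item[$(2)$] If $Y$ is $p$-torsion, then $K(m)\wedge Y=0$ for all $1\leq m<n$ if and only if $v_0,\ldots,v_{n-1}$ are nilpotent on $MGL\wedge Y$.
\end{itemize}
\end{thm}

\begin{proof}
An element of $\laz$ is nilpotent on a compact $MGL$-module exactly when inverting it kills the module. Also, the cone of a nilpotent endomorphism of a non-zero object is non-zero. So (2) follows from (1) by induction on $n$, and the ``if'' part of (1) is clear.

Let $N=MGL/(v_0,\ldots,v_{m-1})[v_m^{-1}]\wedge Y$. It suffices to show that $N\neq 0$ implies $K(m)\wedge N\neq 0$. Choose a smooth variety $U$ with $A=N^{*,*'}(U)\neq 0$. The ideal $I(m)$ acts nilpotently on $A$. So $A$ has a finite filtration whose quotients are modules over $R=(\laz/I(m))[v_m^{-1}]$.

Let $\Gamma=\laz[b_1,b_2,\ldots]$ be the ring classifying strict isomorphisms of formal group laws. Then
$$
(MGL\wedge N)^{*,*'}(U)=\Gamma\otimes_{\laz}A .
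$$
The coefficients $u_i$ of the left factor $MGL$ act here by their images $u'_i$ under the second unit map $\laz\row\Gamma$. Let $\mathbf{u}'$ be the sequence of those $u'_i$ for which $u_i\notin\{v_0,\ldots,v_m\}$.

The ring $\Gamma\otimes_{\laz}R$ classifies strict isomorphisms between two formal group laws over the polynomial ring $R[\mathbf{u}']$, both of height exactly $m$ and with the same $v_m$. By Lazard's theorem \cite[Lecture 14]{Lur}, it is a union of a tower of finite \'etale covers of $R[\mathbf{u}']$. In particular, it is faithfully flat over $R[\mathbf{u}']$. So, for every non-zero $R$-module $A'$, the sequence $\mathbf{u}'$ is regular on $\Gamma\otimes_{\laz}A'$, with a non-zero quotient. By our filtration, the same holds for $\Gamma\otimes_{\laz}A$.

Thus, $(MGL\wedge N)/(\mathbf{u}')$ has non-zero cohomology on $U$. To obtain $K(m)\wedge N$, we must still take the cones of $v'_0,\ldots,v'_{m-1}$ and invert $v'_m$. The former elements lie in $I(m)\Gamma$, so they act nilpotently on cohomology. The latter one is congruent to $v_m$ modulo $I(m)$, so it acts invertibly. Hence, $K(m)\wedge N\neq 0$.
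\end{proof}

This gives a lower bound for the dimension.

\begin{prop}
\label{lower}
Let $X$ be a smooth $F$-variety of dimension $d$, and let $Y$ be a direct summand of $\Si X_+$ in $\sh(F)_{(p)}$. Suppose that $H^{*,*'}(Y_E)\neq 0$ for some field extension $E/F$.
\begin{itemize}
\item[$(1)$] If $K(m)\wedge Y=0$ for some $m\geq 1$, then $d\geq p^m$.
\item[$(2)$] If $Y$ is $p$-torsion and $K(m)\wedge Y=0$ for all $1\leq m<n$, then $d\geq 1+p+\ldots+p^{n-1}$.
\end{itemize}
\end{prop}

\begin{proof}
We may assume that $E=F$. If $\chr(F)\neq p$, we may also adjoin a primitive $p$-th root of unity, since an extension of degree prime to $p$ is injective on cohomology.

The group $H^{a,b}(Y)$ vanishes for $b<0$ and for $a-b>d$. Moreover, in the lowest weight $b$ for which $H^{*,b}(Y)\neq 0$, every non-zero class has $a-b\geq 0$. Indeed, in characteristic $p$, we have $H^{a,b}(X)=0$ for $a<b$, by Geisser-Levine \cite{GL}. In other characteristics, all classes with $a<b$ are divisible by $\tau$, by the Beilinson-Lichtenbaum theorem \cite{Vol}.

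We introduce an $MGL$-module $\mathcal{M}$. If $\chr(F)\neq p$, let $\mathcal{M}=MGL$. Then $\mathcal{M}/(u_0,u_1,\ldots)=H$, by \cite{Hoy}. If $\chr(F)=p$, let $\mathbf{i}$ and $\mathbf{j}$ be the embeddings of the closed and of the generic point of $\Spec(\zz_p)$, and let $\mathcal{M}$ be the pull-back to $F$ of $\mathbf{i}^*\mathbf{j}_*MGL_{\qq_p}$. The functor $\mathbf{j}_*$ commutes with colimits and shifts. So, by \cite{Hoy} over $\qq_p$ and by \cite[Lemma 4.10]{FS},
$$
\mathcal{M}/(u_0,u_1,\ldots)=(\mathbf{i}^*\mathbf{j}_*H_{\qq_p})_F=H\oplus\Sigma^{-1,-1}H .
$$

Put $S=\{m\}$ in case (1), and $S=\{0,\ldots,n-1\}$ in case (2). For $T\subset S$, let $A_T$ be the cohomology of $Y$ with coefficients in the quotient of $\mathcal{M}$ by all the $u_i$ except the $v_j$, $j\in T$. Then $A_{\emptyset}$ is non-zero and has the properties of $H^{*,*'}(Y)$ listed above. By Theorem \ref{nilp}, $v_j$ is nilpotent on $A_T$ for $j\in T$. In case (1), we use here that $MGL/(v_0,\ldots,v_{m-1})$ is self-dual up to a shift.

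Let $j\in T$, $e=p^j-1$, $A=A_T$ and $\overline{A}=A_{T\setminus\{j\}}$. We have exact sequences
$$
A^{a+2e,b+e}\stackrel{v_j}{\longrightarrow}A^{a,b}\longrightarrow\overline{A}^{a,b}\longrightarrow A^{a+2e+1,b+e}\stackrel{v_j}{\longrightarrow}A^{a+1,b}.
$$
Since $v_j$ is nilpotent, three properties pass from $\overline{A}$ to $A$: being non-zero, vanishing for $a-b>d$, and vanishing for $b\ll 0$. So all the $A_T$ have them.

Conversely, let $b$ be the lowest weight of $A$, and let $A^{a,b}\neq 0$. This group contains a non-zero element killed by $v_j$: for $j>0$ by the minimality of $b$, and for $j=0$ by nilpotence. Hence, $\overline{A}^{a-2e-1,b-e}\neq 0$. The same sequence shows that $b-e$ is the lowest weight of $\overline{A}$. In passing from $A$ to $\overline{A}$, the difference of the two degrees has dropped by $e+1=p^j$.

Start from any non-zero class of the lowest weight in $A_S$, and remove the elements of $S$ one at a time. We arrive at a non-zero class of the lowest weight in $A_{\emptyset}$ with
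$$
0\leq a-b\leq d-\sum_{j\in S}p^j .\qedhere
$$
\end{proof}

\begin{rem}
\label{auto}
If $\chr(F)\neq p$, the assumption on cohomology holds for every compact $Y$ with $K(n)\wedge Y\neq 0$. Indeed, by (U) we may assume that $F$ is perfect. If $H^{*,*'}(Y_E)=0$ for all $E$, then the internal Hom from $Y$ to $H$ has trivial homotopy sheaves, and so is zero. As $Y$ is dualisable \cite{EK}, we get $H\wedge Y=0$. Then $v_n$ is invertible on $MGL/(u_i\,|\,u_i\neq v_n)\wedge Y$. This spectrum is bounded below in the homotopy $t$-structure, and $v_n$ has positive coweight. So it is zero, and $K(n)\wedge Y=0$.
\end{rem}

\begin{proof}[Proof of Theorem \ref{main}]
The inequality $\delta_F(p,n)\geq w$ is Proposition \ref{lower}(2). In Section 2, we constructed $p$-torsion summands $X_{p,n}$ of varieties of the stated dimensions; in case (1), we apply the construction with $\min(r,n)$ in place of $r$. Since $v_0,\ldots,v_{n-1}$ are nilpotent on $MGL\wedge X_{p,n}$, we have $K(m)\wedge X_{p,n}=0$ for $1\leq m<n$. Let now $m\geq n$.

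Suppose that $\chr(F)=p$. By Proposition \ref{charp}, $X_{p,n}$ has non-zero cohomology, so Proposition \ref{lower} applies with $d\leq w+n$. If $K(n)\wedge X_{p,n}$ were zero, part (2) would give $w+n\geq w+p^n$. If $K(m)\wedge X_{p,n}$ were zero for some $m>n$, part (1) would give $w+n\geq p^{n+1}$. Both are impossible, as $n<p^n$ and $w<p^n$.

Suppose that $\chr(F)\neq p$. It is enough to show that $K(m)\wedge Y_n\neq 0$ over $\overline{F}$. By Proposition \ref{toda}, the spectrum $MGL/(v_n,\ldots,v_{m-1})[v_m^{-1}]\wedge Y_n$ has homotopy groups $(\laz/I(m))[v_m^{-1}]\neq 0$. It stays non-zero after taking the cones of the nilpotent elements $v_0,\ldots,v_{n-1}$. So $K(m)\wedge Y_n\neq 0$, by Theorem \ref{nilp}(1). The condition on cohomology holds by Remark \ref{auto}.

Thus, in both cases the $p$-level of $X_{p,n}$ is exactly $n$. The bound $156\,w$ follows from $n\leq w$ and $2^n\leq 2w$.
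\end{proof}

\end{document}
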